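\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\newtheorem{fact}[lem]{Fact}
\newtheorem{disc}[lem]{Remark}
\newtheorem{para}[lem]{}

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wid}{\operatorname{w}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\zz}{\mathbb{Z}}
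\newcommand{\comp}[1]{\widehat{#1}}
\newcommand{\git}{/\!\!/}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Eventual vanishing of Ext]{Eventual vanishing of Ext between semidualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$a$-invariants, Gorenstein rings, rational singularities, semidualizing complexes, Tachikawa conjecture, tilting complexes}
\subjclass[2020]{13D07, 13D09, 13D40, 13H10, 14B05}

\begin{abstract}
Frankild, Sather-Wagstaff and Taylor asked whether a semidualizing complex $B$ must be reflexive with respect to a semidualizing complex $C$ once $\ext^n_R(B,C)$ vanishes for $n\gg 0$. When $B$ is dualizing and $C=R$, this is the asymptotic form of the commutative Tachikawa conjecture. We prove that the answer is yes for all comparable pairs over a class of rings of characteristic zero that contains all rings of invariants of reductive groups, all local rings of Schubert varieties, and all cones over Fano manifolds. In particular, such a ring is Gorenstein if $\ext^n_R(D,R)=0$ for $n\gg 0$, where $D$ is a dualizing complex. We prove a companion result for Tor. For Koszul cones with negative $a$-invariant and Gorenstein punctured spectrum, we show that vanishing in any $9\dim(R)$ consecutive positive degrees is enough.
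\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $R$ be a commutative noetherian local ring with a dualizing complex $D$ such that $\inf(D)=0$. Following Tachikawa, Avramov, Buchweitz and \c{S}ega~\cite{ABS} conjectured that $R$ is Gorenstein if $\ext^n_R(D,R)=0$ for all $n\geq 1$. They proved this when $R$ is generically Gorenstein, using only the degrees $n=1,\ldots,\dim(R)$. They also asked whether any $\dim(R)+1$ consecutive positive degrees suffice, and B\"ohmler and Marczinzik~\cite{BM} have recently given an artinian counterexample to that.

Frankild, Sather-Wagstaff and Taylor~\cite[(1.2), (3.9)]{FST} placed these problems in the setting of semidualizing complexes. We study the forms of their questions with the weakest vanishing hypothesis. Terminology is recalled in Section~\ref{sec2}.

\begin{question}\label{qmain}
Let $B$ and $C$ be semidualizing complexes over a commutative noetherian ring $R$.
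\begin{enumerate}[\quad(a)]
\item\label{qa} Does $\ext^n_R(B,C)=0$ for $n\gg 0$ force $B$ to be $C$-reflexive?
\item\label{qb} Does $\tor_n^R(B,C)=0$ for $n\gg 0$ force $B\lotimes_RC$ to be semidualizing?
\end{enumerate}
\end{question}

For the pair $(D,R)$, part~\eqref{qa} asks whether the eventual vanishing of $\ext^n_R(D,R)$ makes $R$ Gorenstein. The theorem on generically Gorenstein rings does not apply here, even to a normal domain with an isolated singularity, because its proof depends on the first few Ext-modules. This obstacle is pointed out in~\cite[(7.3), (7.4)]{FST}.

We overcome it for many of the singularities that occur in geometry and invariant theory. Given an integer $s$, we call $R$ \emph{$s$-conical} if each non-Gorenstein localization of $R$ admits a flat local homomorphism, with artinian closed fibre, to the completion of a graded Cohen-Macaulay domain of characteristic zero with $a$-invariant at most $s$; see Definition~\ref{conical}. The ring $R$ need not be graded or local, and its singularities need not be isolated. In Section~\ref{sec4} we show that, over an algebraically closed field of characteristic zero, the following rings and their localizations are $(-1)$-conical, hence also $1$-conical:
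\begin{enumerate}[\quad(1)]
\item rings of invariants of reductive groups acting on smooth affine varieties, including finite quotient singularities, normal affine semigroup rings and generic determinantal rings;
\item local rings of Schubert varieties;
\item section rings of ample line bundles on Fano manifolds.
\end{enumerate}

Call $B$ and $C$ \emph{comparable} if one of them is reflexive with respect to the other. Our main result answers Question~\ref{qmain}\eqref{qa} for comparable pairs. The proof is in~\ref{proofA}.

\begin{thm}\label{thmA}
Let $R$ be a $1$-conical ring. Let $B$ and $C$ be semidualizing $R$-complexes such that $C$ is $B$-reflexive. The following conditions are equivalent:
\begin{enumerate}[\quad\rm(i)]
\item\label{A1} $B\simeq P\lotimes_RC$ for some tilting $R$-complex $P$;
\item\label{A2} $B$ is $C$-reflexive;
\item\label{A3} $\ext^n_R(B,C)=0$ for $n\gg 0$.
\end{enumerate}
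In particular, if $D$ is a dualizing $R$-complex and $\ext^n_R(D,R)=0$ for $n\gg0$, then $R$ is Gorenstein.
\end{thm}

The equivalence of~\eqref{A1} and~\eqref{A2} holds over every ring by~\cite[(5.1)]{FST}. The new point is that~\eqref{A3} is enough, with no assumption on the biduality morphism.

The next result, proved in~\ref{proofB}, says that semidualizing complexes with eventually vanishing Tor have no nontrivial common factor. It answers Question~\ref{qmain}\eqref{qb} for comparable pairs.

\begin{thm}\label{thmB}
Let $R$ be a $(-1)$-conical ring. Let $B$, $C$ and $E$ be semidualizing $R$-complexes such that $E$ is both $B$-reflexive and $C$-reflexive. If $\tor^R_n(B,C)=0$ for $n\gg 0$, then $E$ is tilting.
\end{thm}

Section~\ref{sec6} returns to vanishing in consecutive degrees. For Koszul cones we obtain a bound that depends only on the dimension, as in the question from~\cite{ABS}, though with a larger constant. The proof is in~\ref{proofC}.

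\begin{thm}\label{thmC}
Let $A$ be a Koszul Cohen-Macaulay domain over an algebraically closed field of characteristic zero, with homogeneous maximal ideal $\n$. Assume that $a(A)<0$ and that $A_{\p}$ is Gorenstein for each prime $\p\neq\n$. Set $R=A_{\n}$, and let $B$ be a semidualizing $R$-complex with $\inf(B)=0$. Then $B\simeq R$ under either of the following conditions:
\begin{enumerate}[\quad\rm(a)]
\item $\ext^n_R(B,R)=0$ for $9\dim(R)$ consecutive values of $n\geq 1$;
\item $\tor_n^R(B,B)=0$ for $9\dim(R)$ consecutive values of $n\geq 1$.
\end{enumerate}
\end{thm}

The proofs rest on the graded results of Section~\ref{sec3}, which use several known ideas. The use of Hilbert series to study Ext and Tor goes back to Avramov, Buchweitz and Sally~\cite{ABSa}, and graded rings are treated in~\cite{ABS}. Kimura~\cite{Kimura} has recently used Hilbert series to study the Betti numbers of canonical modules. Second symmetric powers of complexes are developed in~\cite{FST2}. The closest earlier argument is due to Lyle, Monta\~no and Sather-Wagstaff~\cite{LMS}. They compute the Hilbert series of an exterior square to prove the conjecture of~\cite{ABS} for positively graded rings of characteristic other than $2$, under its hypothesis of vanishing in \emph{all} positive degrees.

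Under eventual vanishing, the alternating square of a resolution can have homology in several degrees, so its Euler characteristic is not the Hilbert series of a module and has no evident sign. Our contribution is a degree estimate that needs no sign. For a semidualizing module that is free on the punctured spectrum, the Euler characteristic in question is a Laurent polynomial. When the $a$-invariant is small, its degree is less than its order, so it is zero. A rigidity argument, given in Appendix~\ref{secA}, then carries the conclusion over to ungraded rings.

These results fall short of a full solution. They give no new case of the conjecture of~\cite{ABS} with vanishing in all positive degrees, whose essential case is that of ungraded artinian rings. They also do not answer Question~\ref{qmain} for incomparable pairs. Remark~\ref{limit} shows where the numerical method stops.

\section{Complexes}\label{sec2}

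All rings in this paper are commutative and noetherian.

\begin{defn}
Complexes are indexed homologically. We write $\simeq$ for isomorphism in the derived category and $\sim$ for isomorphism up to shift. A complex is \emph{bounded} if it has only finitely many nonzero homology modules, and \emph{homologically finite} if these are also finitely generated.

A homologically finite $R$-complex $C$ is \emph{semidualizing} if the homothety morphism $R\to\rhom_R(C,C)$ is an isomorphism. A semidualizing complex is \emph{dualizing} if it has finite injective dimension, and \emph{tilting} if it has finite projective dimension. A homologically finite complex $X$ is \emph{$C$-reflexive} if $\rhom_R(X,C)$ is bounded and the biduality morphism $X\to\rhom_R(\rhom_R(X,C),C)$ is an isomorphism. We write $[B]\approx[C]$ if $B\simeq P\lotimes_RC$ for a tilting complex $P$.
\end{defn}

The numbers in the next statement refer to~\cite{FST}, where the original sources are listed.

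\begin{fact}\label{facts}
Let $B$ and $C$ be semidualizing $R$-complexes.
\begin{enumerate}[\quad(a)]
\item\label{fa} If $B$ is $C$-reflexive, then $\rhom_R(B,C)$ is semidualizing and the evaluation morphism $B\lotimes_R\rhom_R(B,C)\to C$ is an isomorphism; see (1.3).
\item\label{fb} The complexes $R$ and $C$ are $C$-reflexive. If $D$ is dualizing, then $C$ is $D$-reflexive; see (1.3), (2.11.1), (2.11.2).
\item\label{fc} The relation $\approx$ is symmetric. One has $[B]\approx[C]$ if and only if $\rhom_R(C,B)$ is tilting, if and only if each of $B$ and $C$ is reflexive with respect to the other; see (5.1).
\item\label{fd} The complex $C$ is tilting if and only if $C_{\p}\sim R_{\p}$ for each prime $\p$. Tensoring with a tilting complex preserves semidualizing complexes and dualizing complexes; see (4.4), (4.7), (4.8).
\item\label{fe} Let $R$ be local. If $R$ is Gorenstein, then $C\sim R$. If $R$ is Cohen-Macaulay, then $C$ is a shift of a maximal Cohen-Macaulay module; see (2.9.2), (2.9.7).
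\item\label{ff} Localizations of $C$ are semidualizing. If $R\to S$ is a flat local homomorphism, then $S\otimes_RC$ is semidualizing over $S$, and $S\otimes_RC\sim S$ implies $C\sim R$; see (2.9.3), (2.9.4).
\end{enumerate}
\end{fact}

We now fix notation for graded rings.

\begin{defn}\label{cone}
A \emph{cone} over a field $K$ is a finitely generated graded $K$-algebra $A=\bigoplus_{i\geq0}A_i$ that is a Cohen-Macaulay domain and has $A_0=K$. We do not require $A$ to be generated in degree $1$. We set $\n=A_{>0}$ and $d=\dim(A)$, and write $\omega$ for the graded canonical module and $\comp A$ for the $\n$-adic completion.

Graded $A$-modules are finitely generated unless they are local cohomology modules. For a graded module $M$, we set $M^\dagger=\Hom_A(M,\omega)$ and write $H_M(t)$ for the Hilbert series. A nonzero graded module is \emph{normalized} if its lowest nonzero component is $M_0$. A semidualizing module $M$ is \emph{free on the punctured spectrum} if $M_{\p}\cong A_{\p}$ for each prime $\p\neq\n$.
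\end{defn}

\begin{defn}\label{width}
For a nonzero rational function $g\in\mathbb Q(t)$, let $\ord(g)$ be its order of vanishing at $0$. Let $\deg(g)$ be the degree of its numerator minus that of its denominator, so that $\deg g(t)=-\ord g(1/t)$. The \emph{width} of $g$ is
$$\wid(g)=\deg(g)-\ord(g).$$
One has $\wid(gh)=\wid(g)+\wid(h)$, and a nonzero Laurent polynomial has nonnegative width.
\end{defn}

\begin{fact}\label{hilb}
Let $A$ be a cone and $M$ a graded $A$-module. The following can be found in~\cite[\S\S3.6, 4.4]{BH}.
\begin{enumerate}[\quad(a)]
\item\label{ha} The series $H_M(t)$ has the form $p(t)/\prod_i(1-t^{e_i})$ with $p\in\zz[t,t^{-1}]$ and $e_i\geq1$. Hence the Laurent expansion at $0$ of the rational function $H_M(1/t)$ also has integer coefficients.
\item\label{hb} If $M$ is maximal Cohen-Macaulay, then $\rhom_A(M,\omega)\simeq M^\dagger$ and
$$H_{M^\dagger}(t)=(-1)^dH_M(1/t).$$
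The local cohomology module $\HH^d_{\n}(M)$ is the graded $K$-dual of $M^\dagger$, so its top degree is $\deg(H_M)$.
\item\label{hc} The $a$-invariant of $A$ satisfies $a(A)=\deg(H_A)=\wid(H_A)$.
\end{enumerate}
\end{fact}

\begin{defn}\label{adm}
A complex $F$ of finitely generated graded free $A$-modules is \emph{admissible} if $F_i=0$ for $i<0$ and the least degree of a generator of $F_i$ tends to infinity with $i$. Writing $F_i=\bigoplus_jA(-j)^{\beta_{ij}}$, we set
$$\chi_F(t)=\sum_{i,j}(-1)^i\beta_{ij}t^j\in\zz((t)).$$
\end{defn}

\begin{fact}\label{euler}
Minimal graded free resolutions are admissible. So are tensor products of admissible complexes, and $\chi_{F\otimes F'}=\chi_F\chi_{F'}$. If $F$ is admissible and $N$ is a graded module, then each internal degree of $F\otimes_AN$ is a finite complex of finite-dimensional vector spaces. Taking Euler characteristics degree by degree gives
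$$\chi_F(t)H_N(t)=\sum_i(-1)^iH_{\HH_i(F\otimes_AN)}(t)\qquad\text{in }\zz((t)).$$
In particular, when $F$ is the minimal resolution of $M$, the series $\chi_F$ is the rational function
$$\chi_M:=H_M/H_A.$$
\end{fact}

\section{Detecting Freeness over Graded Rings}\label{sec3}

In this section $A$ is a cone over a field $K$. The first lemma is the numerical form of the semidualizing property.

\begin{lem}\label{recip}
If $M$ is a graded semidualizing $A$-module, then
$$\chi_M(t)\chi_M(1/t)=1.$$
In particular, $\wid(\chi_M)=0$.
\end{lem}

\begin{proof}
The module $M$ is maximal Cohen-Macaulay by Fact~\ref{facts}\eqref{fe}. By Facts~\ref{facts}\eqref{fa},\eqref{fb} and~\ref{hilb}\eqref{hb}, the evaluation morphism $M\lotimes_AM^\dagger\to\omega$ is an isomorphism, and it preserves degrees. So Fact~\ref{euler} gives $\chi_MH_{M^\dagger}=H_\omega$. On the other hand, Fact~\ref{hilb}\eqref{hb} yields
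$$H_{M^\dagger}(t)=(-1)^d\chi_M(1/t)H_A(1/t)=\chi_M(1/t)H_\omega(t).$$
The desired identity follows. Comparing orders in it, we get $\ord(\chi_M)-\deg(\chi_M)=0$.
\end{proof}

The next lemma introduces the function that detects freeness. Its proof includes the argument by which Stanley~\cite{Stanley} recognizes Gorenstein domains from their Hilbert series.

\begin{lem}\label{defect}
Let $M$ be a normalized graded semidualizing $A$-module that is not free, and set
$$g_M(t)=\chi_M(t)^2-\chi_M(t^2).$$
Then $g_M\neq0$ and $\wid(g_M)\leq0$. If $\dim_K(M_0)=1$, then $\wid(g_M)\leq-2$.
\end{lem}

\begin{proof}
Write $\chi=\chi_M$. This is a power series with constant term $r=\dim_K(M_0)\geq1$.

Suppose that $g_M=0$. The constant term gives $r^2=r$, so $r=1$. If $\chi\neq1$, write $\chi=1+ct^j+\cdots$ with $j\geq1$ and $c\neq0$. The coefficient of $t^j$ in $g_M$ is then $2c\neq0$. Thus $\chi=1$, that is, $H_M=H_A$. As $A$ is a domain and $M$ is maximal Cohen-Macaulay, $M$ is torsion-free. So a nonzero element of $M_0$ defines an injection $A\to M$, which is bijective because $H_M=H_A$. This contradicts our assumption on $M$, so $g_M\neq 0$.

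By Lemma~\ref{recip}, the function $\chi$ takes the value $r$ at $0$ and the value $1/r$ at $\infty$. Hence $g_M$ is finite at both points, that is, $\ord(g_M)\geq0$ and $\deg(g_M)\leq0$. If $r=1$, then $g_M$ vanishes at both points, so $\ord(g_M)\geq1$ and $\deg(g_M)\leq-1$.
\end{proof}

We now realize $g_M/2$ as an Euler characteristic. The construction and the formula in part~\eqref{sq1} are known; compare~\cite{FST2,LMS}.

\begin{lem}\label{square}
Assume that $\operatorname{char}(K)\neq2$. Let $M$ be a normalized graded semidualizing $A$-module with minimal graded free resolution $F$. Then $F\otimes_AF$ has an admissible direct summand $\Lambda$ with the following properties.
\begin{enumerate}[\quad\rm(a)]
\item\label{sq1} There is an equality $\chi_\Lambda(t)=\frac12\big(\chi_M(t)^2-\chi_M(t^2)\big)$.
\item\label{sq2} If $\p$ is a prime with $M_{\p}\cong A_{\p}$, then $\Lambda_{\p}$ is contractible.
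\end{enumerate}
\end{lem}

\begin{proof}
Let $|x|$ denote the homological degree of $x$. The rule $\tau(x\otimes y)=(-1)^{|x||y|}y\otimes x$ defines an involution of the complex $F\otimes_AF$. Since $2$ is invertible, $\Lambda=\operatorname{Ker}(\tau+1)$ is a direct summand.

\eqref{sq1} Fix a totally ordered homogeneous basis of $F$, and let $j(e)$ be the internal degree of a basis element $e$. A basis of $\Lambda$ consists of the elements $e\otimes e'-\tau(e\otimes e')$ with $e<e'$, together with the elements $e\otimes e$ with $|e|$ odd. So $\Lambda$ is admissible, and
$$\chi_\Lambda(t)=\frac12\Big(\chi_F(t)^2-\sum_et^{2j(e)}\Big)+\sum_{|e|\text{ odd}}t^{2j(e)}
=\frac12\Big(\chi_F(t)^2-\sum_e(-1)^{|e|}t^{2j(e)}\Big).$$
The last sum is $\chi_F(t^2)$, and $\chi_F=\chi_M$.

\eqref{sq2} As $M_{\p}$ is free, the augmentation $F_{\p}\otimes F_{\p}\to M_{\p}\otimes M_{\p}$ is a quasiisomorphism. It carries $\tau$ to the map that exchanges the two factors, which is the identity because $M_{\p}$ has rank $1$. Hence $\Lambda_{\p}$ is acyclic. An acyclic complex of free modules that vanishes in negative degrees is contractible.
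\end{proof}

The following result needs no hypothesis on the characteristic, the $a$-invariant or the punctured spectrum. Compare it with the treatment of graded rings in~\cite{ABS}.

\begin{prop}\label{bottom}
Let $M$ be a normalized graded semidualizing $A$-module such that $\ext^n_A(M,A)=0$ for $n\gg0$. Then $M\lotimes_A\omega$ is bounded and $\dim_K(M_0)=1$.
\end{prop}

\begin{proof}
Hom-tensor adjointness gives
$$\rhom_A(M\lotimes_A\omega,\omega)\simeq\rhom_A(M,A).$$
The functor $\rhom_A(-,\omega)$ is a duality on complexes with finitely generated homology modules, and it preserves boundedness. So $M\lotimes_A\omega$ is bounded.

By Fact~\ref{euler}, the rational function $\chi_M(t)H_\omega(t)$ is now a finite alternating sum of Hilbert series. Substitute $1/t$ for $t$. By Fact~\ref{hilb}\eqref{ha}, the resulting function has integer Laurent coefficients at $0$. By Lemma~\ref{recip} and Fact~\ref{hilb}\eqref{hb}, this function is
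$$\chi_M(1/t)H_\omega(1/t)=(-1)^dH_A(t)/\chi_M(t).$$
Its constant term is $(-1)^d/\dim_K(M_0)$. Thus $\dim_K(M_0)=1$.
\end{proof}

Here is the graded form of Theorems~\ref{thmA} and~\ref{thmB}.

\begin{thm}\label{graded}
Assume that $\operatorname{char}(K)\neq2$. Let $M$ be a graded semidualizing $A$-module that is free on the punctured spectrum. Then $M$ is free in each of the following cases.
\begin{enumerate}[\quad\rm(a)]
\item\label{g1} One has $a(A)<0$, and there are graded semidualizing $A$-modules $N_1,\ldots,N_r$, with $r\geq0$, such that $M\lotimes_AM\lotimes_AN_1\lotimes_A\cdots\lotimes_AN_r$ is bounded.
\item\label{g2} One has $a(A)\leq1$ and $\ext^n_A(M,A)=0$ for $n\gg0$.
\end{enumerate}
\end{thm}

\begin{proof}
Shift the grading so that $M$ is normalized, and suppose that $M$ is not free.

In case~\eqref{g2}, set $r=1$ and $N_1=M^\dagger$. This module is semidualizing and $M\lotimes_AM^\dagger\simeq\omega$, by Fact~\ref{facts}\eqref{fa},\eqref{fb}. So $M\lotimes_AM\lotimes_AN_1$ is bounded by Proposition~\ref{bottom}.

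In either case, let $P$ be the tensor product of the minimal graded free resolutions of $N_1,\ldots,N_r$, and let $F$ and $\Lambda$ be as in Lemma~\ref{square}. The complex $\Lambda\otimes_AP$ is a direct summand of the bounded complex $F\otimes_AF\otimes_AP$, so it is bounded. Its homology modules are finitely generated, and they are supported at $\n$ by Lemma~\ref{square}\eqref{sq2}. Hence its total homology has finite length. Fact~\ref{euler} and Lemma~\ref{square}\eqref{sq1} now show that
$$G=\chi_\Lambda\,\chi_P\,H_A=\tfrac12\,g_M\,\chi_{N_1}\cdots\chi_{N_r}\,H_A$$
is a Laurent polynomial. It is nonzero by Lemma~\ref{defect}. Therefore
$$0\leq\wid(G)=\wid(g_M)+\sum_{i=1}^r\wid(\chi_{N_i})+\wid(H_A)=\wid(g_M)+a(A),$$
where the last equality is from Lemma~\ref{recip} and Fact~\ref{hilb}\eqref{hc}.

In case~\eqref{g1}, Lemma~\ref{defect} gives $\wid(g_M)\leq0$, so $a(A)\geq0$. In case~\eqref{g2}, Proposition~\ref{bottom} and Lemma~\ref{defect} give $\wid(g_M)\leq-2$, so $a(A)\geq2$. Each conclusion contradicts the hypothesis.
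\end{proof}

\begin{disc}\label{limit}
The width estimate does not extend to $a(A)=0$ in Theorem~\ref{graded}\eqref{g1}. For an integer $b\geq2$, set
$$\chi(t)=\frac{b+t}{1+bt}\qquad\text{and}\qquad H(t)=\frac{(1+bt)^2(1+bt^2)}{(1-t)^2(1-t^2)}.$$
Then $\chi(t)\chi(1/t)=1$ and $\deg(H)=0$, while $H(t)\big(\chi(t)^2-\chi(t^2)\big)$ is the nonzero constant $b^2-b$. We do not know whether these series come from a cone and a semidualizing module.
\end{disc}

\section{Conical Rings}\label{sec4}

This section defines the rings in Theorems~\ref{thmA} and~\ref{thmB} and provides examples. Throughout, $k$ is an algebraically closed field of characteristic zero.

\begin{defn}\label{conical}
Let $s$ be an integer. A ring $R$ is \emph{$s$-conical} if, for each prime $\p$ such that $R_{\p}$ is not Gorenstein, there exist
\begin{enumerate}[\quad(1)]
\item a cone $A$ over an algebraically closed field of characteristic zero, with $a(A)\leq s$, and
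\item a flat local homomorphism $R_{\p}\to\comp A$ such that $\comp A/\p\comp A$ is artinian.
\end{enumerate}
\end{defn}

Localizations of $s$-conical rings are $s$-conical, and $s$-conical rings are $s'$-conical for all $s'\geq s$.

\begin{ex}\label{exsection}
Let $A$ be a cone over $k$ such that $A_{\p}$ is Gorenstein for each prime $\p\neq\n$. Then $A$ is $a(A)$-conical. So is $\comp A$, because the formal fibres of $A_{\n}$ are regular.

For instance, let $L$ be an ample line bundle on a smooth projective $k$-variety $X$ of dimension $n\geq1$, and set $A=\bigoplus_{j\geq0}\HH^0(X,L^j)$. This ring is regular away from $\n$. For $i\geq1$, the degree $j$ component of $\HH^{i+1}_{\n}(A)$ is $\HH^i(X,L^j)$. Thus, if $A$ is Cohen-Macaulay and $\HH^n(X,L^j)=0$ for all $j\geq2$, then $A$ is $1$-conical. If $X$ is Fano, then Kodaira vanishing shows that $A$ is Cohen-Macaulay with $a(A)<0$, so $A$ is $(-1)$-conical.
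\end{ex}

The next lemma handles nonisolated singularities.

\begin{lem}\label{slice}
Let $X$ be a $k$-variety, let $x\in X$ be a point that need not be closed, and let $A'$ be a cone over $k$. Assume that there are \'etale morphisms
$$X\leftarrow U\to\mathbb A^m_k\times\spec(A')$$
and a point $u\in U$ over $x$ whose image lies in $\mathbb A^m_k\times\{A'_{>0}\}$. Then there is a cone $A$ over an algebraically closed extension of $k$, with $a(A)\leq a(A')$, and a flat local homomorphism $\mathcal O_{X,x}\to\comp A$ whose closed fibre is a field.
\end{lem}

\begin{proof}
Let $O$ be the local ring of $\mathbb A^m_k$ at the image of $u$. Set $c=\dim(O)$, and let $K$ be an algebraic closure of the residue field of $O$. Cohen's structure theorem provides a flat local $k$-algebra homomorphism $O\to K[[y_1,\ldots,y_c]]$ whose closed fibre is a field. Set
$$A=K[y_1,\ldots,y_c]\otimes_kA',\qquad\deg(y_i)=1.$$
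This ring is Cohen-Macaulay, and it is a domain because $k$ is algebraically closed. So $A$ is a cone over $K$, and $a(A)=a(A')-c$.

Let $T$ be the local ring of $\mathbb A^m_k\times\spec(A')$ at the image of $u$. Tensoring $O\to K[[y_1,\ldots,y_c]]$ with $A'$, localizing and completing, we obtain a flat local homomorphism $T\to\comp A$ whose closed fibre is a field. The ring $\mathcal O_{U,u}$ is essentially \'etale over $T$, and $\comp A$ is henselian with algebraically closed residue field. So this homomorphism extends to a local homomorphism $\mathcal O_{U,u}\to\comp A$. The extension is flat because $\mathcal O_{U,u}$ is unramified over $T$, and its closed fibre is a field. Now compose it with the essentially \'etale map $\mathcal O_{X,x}\to\mathcal O_{U,u}$.
\end{proof}

We apply the lemma together with the following theorem of Flenner~\cite{Flenner} and Watanabe~\cite{Watanabe}.

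\begin{fact}\label{FW}
Let $A'$ be a finitely generated nonnegatively graded domain of positive dimension with $A'_0=k$. If $A'$ has rational singularities, then it is a cone and $a(A')<0$.
\end{fact}

\begin{prop}\label{invariants}
If a reductive group $G$ acts on a smooth affine $k$-variety $V$, then $k[V]^G$ is $(-1)$-conical.
\end{prop}

\begin{proof}
Set $X=V\git G=\spec(k[V]^G)$. We use the following form of Luna's slice theorem~\cite[III]{Luna}. The variety $X$ has a finite stratification by locally closed subvarieties. For each closed point $z\in X$, there are a reductive group $H$, a representation $W=W^H\oplus W'$ of $H$, and \'etale morphisms
$$X\leftarrow U\to W\git H=W^H\times(W'\git H)$$
with two properties: the image of $U$ in $X$ contains $z$, and the preimage in $U$ of the stratum through $z$ maps into $W^H\times\{0\}$.

Let $x\in X$ be any point. The stratum containing $x$ meets the closure of $x$ in a nonempty open subset, so we may choose a closed point $z$ in this subset. The image of $U$ is open and contains $z$, so it contains $x$. A point $u\in U$ over $x$ then maps into $W^H\times\{0\}$.

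If $W'\git H$ is a point, then $X$ is regular at $x$. Otherwise, the graded domain $A'=k[W']^H$ has positive dimension, and it has rational singularities by Boutot's theorem~\cite{Boutot}. Now apply Fact~\ref{FW} and Lemma~\ref{slice}.
\end{proof}

\begin{prop}\label{schubert}
Let $X$ be a Schubert variety in the flag variety $G/B$ of a semisimple group over $k$. Then every local ring of $X$ is $(-1)$-conical.
\end{prop}

\begin{proof}
Each point $x\in X$ lies in a Schubert cell $X_v^\circ\cong\mathbb A^m_k$. Let $Y$ be the intersection of $X$ with the opposite cell through the torus-fixed point $v$. By~\cite[Lemma~A.4]{KL}, an open neighborhood of $X_v^\circ$ in $X$ is isomorphic to $X_v^\circ\times Y$, with the cell corresponding to $X_v^\circ\times\{v\}$.

A suitable one-parameter subgroup of the torus contracts the opposite cell to $v$. So $k[Y]$ is nonnegatively graded, with homogeneous maximal ideal corresponding to $v$. The variety $X$ has rational singularities by~\cite{Ramanathan}, and the product decomposition shows that $Y$ is integral with rational singularities. If $Y$ is a point, then $X$ is regular at $x$. Otherwise, apply Fact~\ref{FW} and Lemma~\ref{slice}.
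\end{proof}

\section{Detecting Equivalences}\label{sec5}

In this section we deduce Theorems~\ref{thmA} and~\ref{thmB} from Theorem~\ref{graded}. We use repeatedly that a graded module over a cone is zero if its completion is zero.

\begin{lem}\label{descend}
Let $A$ be a cone over an algebraically closed field of characteristic zero, and let $E$ be a semidualizing $\comp A$-complex. Then there is a normalized graded semidualizing $A$-module $M$ with $E\sim\comp A\otimes_AM$. If $E_{\q}\sim\comp A_{\q}$ for each nonmaximal prime $\q$ of $\comp A$, then $M$ is free on the punctured spectrum.
\end{lem}

\begin{proof}
By Fact~\ref{facts}\eqref{fe}, we may assume that $E$ is a module. Since $\ext^1_{\comp A}(E,E)=0$, Lemma~\ref{rigid} provides a graded $A$-module $M$ with $E\cong\comp A\otimes_AM$, and we shift its grading to normalize it. The kernel and cokernel of $A\to\Hom_A(M,M)$ are graded modules with zero completion, as are the modules $\ext^n_A(M,M)$ for $n\geq1$. So $M$ is semidualizing.

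Now assume that $E_{\q}$ is free for each nonmaximal prime $\q$. The nonfree locus of $M$ is defined by a homogeneous ideal, so its minimal primes are homogeneous. A homogeneous prime $\p\neq\n$ is the contraction of a nonmaximal prime $\q$ of $\comp A$. As $A_{\p}\to\comp A_{\q}$ is faithfully flat, $M_{\p}$ is free. So the nonfree locus is contained in $\{\n\}$. Finally, a free semidualizing module has rank $1$.
\end{proof}

\begin{lem}\label{reduce}
Let $R$ be an $s$-conical ring, and let $E$ be a semidualizing $R$-complex that is not tilting. Then there are a cone $A$ of characteristic zero with $a(A)\leq s$ and a flat ring homomorphism $R\to\comp A$ with the following properties.
\begin{enumerate}[\quad\rm(a)]
\item\label{r1} For each semidualizing $R$-complex $C$, there is a graded semidualizing $A$-module $N$ with $\comp A\otimes_RC\sim\comp A\otimes_AN$.
\item\label{r2} There is a graded semidualizing $A$-module $M$ with $\comp A\otimes_RE\sim\comp A\otimes_AM$ such that $M$ is free on the punctured spectrum but is not free.
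\end{enumerate}
\end{lem}

\begin{proof}
By Fact~\ref{facts}\eqref{fd}, there is a prime $\p$ with $E_{\p}\not\sim R_{\p}$. Choose $\p$ minimal with this property. The ring $R_{\p}$ is not Gorenstein, by Fact~\ref{facts}\eqref{fe}. Let $R_{\p}\to\comp A$ be as in Definition~\ref{conical}, and compose it with $R\to R_{\p}$. Part~\eqref{r1} follows from Fact~\ref{facts}\eqref{ff} and Lemma~\ref{descend}.

For part~\eqref{r2}, let $\q$ be a nonmaximal prime of $\comp A$. Since $\comp A/\p\comp A$ is artinian, the contraction of $\q$ to $R$ is properly contained in $\p$. The minimality of $\p$ therefore gives $(\comp A\otimes_RE)_{\q}\sim\comp A_{\q}$. By Lemma~\ref{descend}, there is a module $M$ as in~\eqref{r2} that is free on the punctured spectrum. If $M$ were free, then $\comp A\otimes_RE\sim\comp A$, and Fact~\ref{facts}\eqref{ff} would give $E_{\p}\sim R_{\p}$.
\end{proof}

\begin{para}\label{proofA}
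\emph{Proof of Theorem~\ref{thmA}.}
The implication \eqref{A1}$\implies$\eqref{A2} is in Fact~\ref{facts}\eqref{fc}, and \eqref{A2}$\implies$\eqref{A3} holds by definition.

\eqref{A3}$\implies$\eqref{A1}. Set $E=\rhom_R(C,B)$. By Fact~\ref{facts}\eqref{fa}, this complex is semidualizing and $B\simeq E\lotimes_RC$. So it suffices to show that $E$ is tilting. Adjointness gives
$$\rhom_R(B,C)\simeq\rhom_R(E,\rhom_R(C,C))\simeq\rhom_R(E,R),$$
and hence $\rhom_R(E,R)$ is bounded.

Suppose that $E$ is not tilting, and take $A$ and $M$ from Lemma~\ref{reduce} with $s=1$. Flat base change yields
$$\comp A\otimes_A\rhom_A(M,A)\simeq\rhom_{\comp A}(\comp A\otimes_AM,\comp A)\sim\comp A\otimes_R\rhom_R(E,R).$$
The last complex is bounded, so $\ext^n_A(M,A)=0$ for $n\gg0$. Theorem~\ref{graded}\eqref{g2} implies that $M$ is free, a contradiction.

For the final assertion, note that $R$ is $D$-reflexive by Fact~\ref{facts}\eqref{fb}. What we have proved gives $[D]\approx[R]$. So $R$ is dualizing by Fact~\ref{facts}\eqref{fc},\eqref{fd}, and hence $R$ is Gorenstein.\qed
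\end{para}

\begin{para}\label{proofB}
\emph{Proof of Theorem~\ref{thmB}.}
By Fact~\ref{facts}\eqref{fa}, there are semidualizing complexes $B'$ and $C'$ such that $B\simeq E\lotimes_RB'$ and $C\simeq E\lotimes_RC'$. Suppose that $E$ is not tilting, and take $A$ and $M$ from Lemma~\ref{reduce} with $s=-1$. Let $N_1$ and $N_2$ be the graded modules that the lemma attaches to $B'$ and $C'$. Then
$$\comp A\otimes_A(M\lotimes_AM\lotimes_AN_1\lotimes_AN_2)\sim\comp A\otimes_R(B\lotimes_RC).$$
The right side is bounded, so $M\lotimes_AM\lotimes_AN_1\lotimes_AN_2$ is bounded. Theorem~\ref{graded}\eqref{g1} implies that $M$ is free, a contradiction.\qed
\end{para}

We now record the consequences for Question~\ref{qmain}.

\begin{cor}\label{corext}
Let $R$ be a $1$-conical ring, and let $B$ and $C$ be semidualizing $R$-complexes.
\begin{enumerate}[\quad\rm(a)]
\item\label{c1} If $B$ and $C$ are comparable and $\ext^n_R(B,C)=0$ for $n\gg0$, then $B$ is $C$-reflexive.
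\item\label{c2} If $\ext^n_R(B,R)=0$ for $n\gg0$, then $B$ is tilting.
\item\label{c3} If $D$ is dualizing and $\ext^n_R(D,C)=0$ for $n\gg0$, then $C$ is dualizing.
\end{enumerate}
\end{cor}

\begin{proof}
In part~\eqref{c1}, we may assume that $C$ is $B$-reflexive, and then Theorem~\ref{thmA} applies. For parts~\eqref{c2} and~\eqref{c3}, apply that theorem to the pairs $(B,R)$ and $(D,C)$, using Fact~\ref{facts}\eqref{fb}--\eqref{fd}.
\end{proof}

\begin{cor}\label{cortor}
Let $R$ be a $(-1)$-conical ring, and let $B$ and $C$ be comparable semidualizing $R$-complexes. If $\tor^R_n(B,C)=0$ for $n\gg0$, then $B$ or $C$ is tilting, and $B\lotimes_RC$ is semidualizing.
\end{c or}

\begin{proof}
By symmetry, we may assume that $B$ is $C$-reflexive. It is also $B$-reflexive, so Theorem~\ref{thmB} with $E=B$ shows that $B$ is tilting. Now use Fact~\ref{facts}\eqref{fd}.
\end{proof}

\begin{ex}
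Let $R$ be the local ring at the vertex of a generic determinantal variety over an algebraically closed field of characteristic zero. It is $(-1)$-conical by Proposition~\ref{invariants}. By~\cite{SW}, each semidualizing $R$-module is free or dualizing, so any two semidualizing $R$-complexes are comparable. Thus both parts of Question~\ref{qmain} have affirmative answers over $R$ for all pairs.
\end{ex}

\section{Vanishing in Consecutive Degrees}\label{sec6}

A cone is \emph{Koszul} if it is generated in degree $1$ and its residue field has a linear free resolution. Over such a ring, the homology of the complex $\Lambda$ from Lemma~\ref{square} lies in a strip of bounded width. This lets us compare gaps in homological degree with gaps in a linear recurrence sequence. We use the following theorem of Avramov and Eisenbud~\cite{AE}.

\begin{fact}\label{AE}
Let $A$ be a Koszul cone. Let $M$ be a normalized graded maximal Cohen-Macaulay module, whose Castelnuovo-Mumford regularity is $\rho=d+\deg(H_M)$. Then the $i$th module in the minimal graded free resolution of $M$ over $A$ is generated in degrees between $i$ and $i+\rho$.
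\end{fact}

\begin{prop}\label{gaps}
Let $A$ be a Koszul cone of characteristic other than $2$ with $a(A)<0$. Let $M$ and $N$ be normalized graded semidualizing $A$-modules, and assume that $M$ is free on the punctured spectrum but is not free. Let $\Lambda$ be as in Lemma~\ref{square}. Then any $8d$ consecutive nonnegative integers include some $i$ with $\HH_i(\Lambda\otimes_AN)\neq0$.
\end{prop}

\begin{proof}
Set $a=a(A)$ and $s=d+a$, so that $0\leq s<d$. Lemma~\ref{recip} gives $\deg(\chi_M)=0=\deg(\chi_N)$. Hence
$$H_A=\frac{h}{(1-t)^d},\qquad H_M=\frac{h_M}{(1-t)^d},\qquad H_N=\frac{h_N}{(1-t)^d},$$
where $h$, $h_M$ and $h_N$ are polynomials of degree $s$ with nonzero constant terms. Set $Z=\Lambda\otimes_AN$.

We first show that $\HH_i(Z)$ is concentrated in internal degrees $i,\ldots,i+3s$. By Fact~\ref{AE}, the module $\Lambda_i$ is generated in degrees between $i$ and $i+2s$. This gives the lower bound. The homology modules of $Z$ have finite length by Lemma~\ref{square}\eqref{sq2}, so $Z$ is isomorphic in the derived category to its derived $\n$-torsion. Since $N$ is maximal Cohen-Macaulay, this yields degree-preserving isomorphisms
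$$\HH_i(Z)\cong\HH_{i+d}\big(\Lambda\otimes_A\HH^d_{\n}(N)\big).$$
The top degree of $\HH^d_{\n}(N)$ is $a$, by Fact~\ref{hilb}\eqref{hb}. So $\HH_i(Z)$ vanishes in degrees greater than $(i+d)+2s+a=i+3s$, as claimed.

Next, consider the power series
$$G=\sum_{j\geq0}\gamma_jt^j=\sum_i(-1)^iH_{\HH_i(Z)}(t).$$
By Fact~\ref{euler} and Lemma~\ref{square}\eqref{sq1}, we have
$$G=\frac12\,g_MH_N=\frac{h_N(t)\big(h_M(t)^2h(t^2)-h(t)^2h_M(t^2)\big)}{2\,h(t)^2\,h(t^2)\,(1-t)^d}.$$
This is nonzero by Lemma~\ref{defect}. The denominator has degree $\ell=4s+d$ and a nonzero constant term. The numerator has degree at most $5s$, which is less than $\ell$. Writing the denominator as $\sum_{m=0}^{\ell}q_mt^m$, we get
$$q_0\gamma_j+q_1\gamma_{j-1}+\cdots+q_\ell\gamma_{j-\ell}=0\qquad\text{for all }j\geq\ell.$$
As $q_0$ and $q_\ell$ are nonzero, this recurrence can be run in both directions. So the nonzero sequence $(\gamma_j)_{j\geq0}$ does not contain $\ell$ consecutive zeros.

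Finally, suppose that $\HH_i(Z)=0$ for $n\leq i<n+8d$, where $n\geq0$. Only the modules $\HH_i(Z)$ with $j-3s\leq i\leq j$ contribute to $\gamma_j$. Hence $\gamma_j=0$ for $n+3s\leq j<n+8d$. These are $8d-3s$ consecutive zeros, and $8d-3s\geq4s+d=\ell$ because $s<d$. This is a contradiction.
\end{proof}

\begin{para}\label{proofC}
\emph{Proof of Theorem~\ref{thmC}.}
The complex $B$ is isomorphic to a module by Fact~\ref{facts}\eqref{fe}. Lemma~\ref{descend} provides a normalized graded semidualizing $A$-module $M$ with the same completion. It is free on the punctured spectrum, because $A_{\p}$ is Gorenstein for $\p\neq\n$. The vanishing hypotheses pass from $B$ to $M$ through the completion. By Fact~\ref{facts}\eqref{ff}, it suffices to show that $M$ is free. Suppose that it is not, and let $F$ and $\Lambda$ be as in Lemma~\ref{square}.

(b) The module $\HH_i(\Lambda)$ is a direct summand of $\tor_i^A(M,M)$. So the hypothesis contradicts Proposition~\ref{gaps} with $N=A$.

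(a) Let $N$ be $M^\dagger$ with its grading shifted so that it is normalized, and set $Z=\Lambda\otimes_AN$. Ignoring the internal grading, $Z$ is a direct summand of
$$F\otimes_AF\otimes_AM^\dagger\simeq M\lotimes_A\omega.$$
So $\rhom_A(Z,\omega)$ is a direct summand of $\rhom_A(M\lotimes_A\omega,\omega)\simeq\rhom_A(M,A)$.

Each module $\HH_i(Z)$ has finite length. For a nonzero module $L$ of finite length, $\ext^j_A(L,\omega)$ is nonzero exactly when $j=d$. It follows that
$$\ext^n_A(Z,\omega)\cong\ext^d_A(\HH_{n-d}(Z),\omega).$$
Thus $\ext^n_A(M,A)=0$ implies $\HH_{n-d}(Z)=0$. As $n$ runs through $9d$ consecutive positive integers, $n-d$ runs through at least $8d$ consecutive nonnegative integers. This contradicts Proposition~\ref{gaps}.\qed
\end{para}

\begin{ex}
Theorem~\ref{thmC} applies to the section ring of any ample line bundle on a flag variety $G/P$ of positive dimension over an algebraically closed field of characteristic zero. Such a ring is Koszul by~\cite{IM}, and the other hypotheses hold by Example~\ref{exsection}. This includes all Segre and Veronese embeddings of products of projective spaces.
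\end{ex}

\appendix
\section{Gradings on Rigid Modules}\label{secA}

The following lemma is used in Section~\ref{sec5}. It is due to Keller, Murfet and Van den Bergh~\cite{KMV}, and we include a proof for completeness.

\begin{lem}\label{rigid}
Let $A$ be a cone over an algebraically closed field $K$ of characteristic zero. If $E$ is a finitely generated $\comp A$-module with $\ext^1_{\comp A}(E,E)=0$, then $E\cong\comp A\otimes_AM$ for a finitely generated graded $A$-module $M$.
\end{lem}

\begin{proof}
Let $\theta$ be the $K$-linear derivation of $\comp A=\prod_iA_i$ that multiplies the $i$th component by $i$. The rule
$$c\cdot(x,y)=(cx,\theta(c)x+cy)$$
makes $E\oplus E$ into an $\comp A$-module that is an extension of $E$ by $E$. This extension splits. A splitting has the form $x\mapsto(x,\nabla x)$, where $\nabla\colon E\to E$ is $K$-linear and satisfies
$$\nabla(cx)=\theta(c)x+c\nabla(x).$$
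In particular, $\nabla$ preserves each submodule $\n^nE$, so it acts on the finite-dimensional spaces $E/\n^nE$.

Let $S$ be the finite set of eigenvalues of $\nabla$ on $E/\n E$. The space $\n^nE/\n^{n+1}E$ is spanned by images of $E/\n E$ under multiplication by homogeneous elements of degree at least $n$. So each eigenvalue of $\nabla$ on this space has the form $\sigma+i$ with $\sigma\in S$ and $i\geq n$ an integer. Since $K$ has characteristic zero, a given $\lambda\in K$ occurs for only finitely many $n$. Hence the generalized eigenspaces $(E/\n^nE)_\lambda$ stabilize as $n$ grows. Let $E_\lambda\subseteq E$ be their inverse limit. As $E$ is complete, we have
$$E=\prod_\lambda E_\lambda\qquad\text{and}\qquad A_iE_\lambda\subseteq E_{\lambda+i}.$$

Set $M=\bigoplus_\lambda E_\lambda$. Choosing a representative for each coset of $\zz$ in $K$ turns $M$ into a $\zz$-graded $A$-module. Choose finitely many homogeneous elements of $M$ whose images span $E/\n E$. The graded submodule that they generate maps onto $E/\n^nE$ for every $n$. It therefore contains each $E_\lambda$, so $M$ is finitely generated. The completion of a finitely generated graded module is the product of its homogeneous components. Thus the inclusion $M\subseteq E$ induces an isomorphism $\comp A\otimes_AM\cong E$.
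\end{proof}

\begin{thebibliography}{99}

\bibitem{ABSa}
L.~L. Avramov, R.-O. Buchweitz, and J.~D. Sally, \emph{Laurent coefficients and Ext of finite graded modules}, Math. Ann. \textbf{307} (1997), 401--415.

\bibitem{ABS}
L.~L. Avramov, R.-O. Buchweitz, and L.~M. \c{S}ega, \emph{Extensions of a dualizing complex by its ring: commutative versions of a conjecture of Tachikawa}, J. Pure Appl. Algebra \textbf{201} (2005), 218--239.

\bibitem{AE}
L.~L. Avramov and D.~Eisenbud, \emph{Regularity of modules over a Koszul algebra}, J. Algebra \textbf{153} (1992), 85--90.

\bibitem{BM}
B.~B\"ohmler and R.~Marczinzik, \emph{Tor and Ext vanishing results for commutative Artinian rings}, preprint (2026), arXiv:2608.09701.

\bibitem{Boutot}
J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised ed., Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1998.

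\bibitem{Flenner}
H.~Flenner, \emph{Rationale quasihomogene Singularit\"aten}, Arch. Math. (Basel) \textbf{36} (1981), 35--44.

\bibitem{FST}
A.~J. Frankild, S.~Sather-Wagstaff, and A.~Taylor, \emph{Relations between semidualizing complexes}, J. Commut. Algebra \textbf{1} (2009), 393--436.

\bibitem{FST2}
A.~J. Frankild, S.~Sather-Wagstaff, and A.~Taylor, \emph{Second symmetric powers of chain complexes}, Bull. Iranian Math. Soc. \textbf{37} (2011), 39--75.

\bibitem{IM}
S.~P. Inamdar and V.~B. Mehta, \emph{Frobenius splitting of Schubert varieties and linear syzygies}, Amer. J. Math. \textbf{116} (1994), 1569--1586.

\bibitem{KL}
D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem{KMV}
B.~Keller, D.~Murfet, and M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. \textbf{147} (2011), 591--612.

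\bibitem{Kimura}
K.~Kimura, \emph{On some problems concerning the growth of Betti numbers}, preprint (2026), arXiv:2610.29309.

\bibitem{Luna}
D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. \textbf{33} (1973), 81--105.

\bibitem{LMS}
J.~Lyle, J.~Monta\~no, and K.~Sather-Wagstaff, \emph{Exterior powers and Tor-persistence}, J. Pure Appl. Algebra \textbf{226} (2022), Paper No.~106890.

\bibitem{Ramanathan}
A.~Ramanathan, \emph{Schubert varieties are arithmetically Cohen-Macaulay}, Invent. Math. \textbf{80} (1985), 283--294.

\bibitem{SW}
S.~Sather-Wagstaff, \emph{Semidualizing modules and the divisor class group}, Illinois J. Math. \textbf{51} (2007), 255--285.

\bibitem{Stanley}
R.~P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\bibitem{Watanabe}
K.-i. Watanabe, \emph{Rational singularities with $k^*$-action}, Commutative algebra (Trento, 1981), Lecture Notes in Pure and Appl. Math., vol.~84, Dekker, 1983, pp.~339--351.

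\end{thebibliography}

\end{document}
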